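\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}
\newcommand{\CS}{\operatorname{CovSpec}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\begin{document}
\title{Multiplicity and growth of the covering spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sormani and Wei proved that the covering spectrum of a compact length space is continuous under Gromov-Hausdorff convergence. We prove a two sided version of their theorem with multiplicities, which determines exactly how many elements can merge into one. We then ask how large the spectrum can be. Under a lower Ricci curvature bound and a diameter bound, at most $C\log(1/\delta)$ elements exceed $\delta$, and this rate is attained in every dimension $n\ge5$. Under a lower sectional curvature bound and a diameter bound, the whole spectrum has uniformly bounded size. This answers a question of Plaut and Wilkins.
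\end{abstract}

\section{Introduction}

Curvature and diameter bounds restrict the one dimensional holes of a closed manifold. Gromov \cite{Gr1} bounded the number of generators of the fundamental group when the sectional curvature is bounded below, and Kapovitch and Wilking \cite{KW} did the same for Ricci curvature. The sizes of the holes are recorded by the covering spectrum of Sormani and Wei \cite{SW2}, the set of scales $\delta$ at which the $\delta$ cover of the space changes [Defn~\ref{cov}].

The central result of \cite{SW2} is that covering spectra converge when compact length spaces $X_i$ converge to $Y$ in the Gromov-Hausdorff sense [Thm~\ref{SW}]. When the spectra are finite, it follows that $\#\CS(X_i)\ge\#\CS(Y)$ for large $i$. Sormani and Wei combined their theorem with compactness to find gaps in the spectra of manifolds with a lower Ricci curvature bound. Their theorem ignores multiplicity and does not say how many elements can merge in the limit. Their gaps have no explicit size.

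The continuity has since been improved to Lipschitz stability by Virk \cite{Vi} and by M\'emoli and Zhou \cite{MZ}. Plaut and Wilkins \cite{PW1,PW2} showed that each element of the spectrum comes from an ``essential circle'', and they used these circles to describe the limits of $\delta$ covers. They also bounded the number of elements above $\delta$ by the cube of a covering number \cite[Cor.~9]{PW1}. For $n$-manifolds with Ricci curvature and diameter bounds this is of order $\delta^{-3n}$, and it is the best earlier bound we know. They proposed the problem of finding better control in specific classes. In particular they asked whether nonnegatively curved $n$-manifolds have at most $C(n)$ elements, counted with multiplicity \cite[end of \S1]{PW1}.

In this paper we settle the counting side of the convergence theorem. We attach two multiplicities $\mu\le\nu$ to each element of the spectrum [Defn~\ref{mult}]. If $\delta$ is the only element of $\CS(Y)$ in an interval $I$ around it, we prove that for large $i$
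\begin{equation}
\mu(Y,\delta)\le\mu(X_i,I)\le\nu(X_i,I)\le\nu(Y,\delta).
\end{equation}
We also prove that the possible numbers of elements merging into $\delta$ are exactly $1,\dots,\nu(Y,\delta)$ [Thm~\ref{conv}].

We then estimate these counts. For closed $n$-manifolds with $\Ric\ge-(n-1)$ and $\diam\le D$, and for their limits, we show that
\begin{equation}\label{intro}
\#\big(\CS(X)\cap[\delta,\infty)\big)\le\nu(X,[\delta,\infty))\le C(n,D)\log(1/\delta)
\end{equation}
when $\delta\le1/2$ [Thm~\ref{ric}]. In view of \cite{KW} one might hope to remove the logarithm. We show that this is impossible: the rate in (\ref{intro}) is attained in every dimension $n\ge5$, and by ten dimensional Einstein manifolds [Thm~\ref{sharp}]. Under a lower sectional curvature bound the logarithm can be removed, even with the larger multiplicity used by Plaut and Wilkins [Thm~\ref{sec}]. So their question has a positive answer.

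Our examples have long chains of cyclic subgroups carried by loops of increasing length. Such chains also occur in the counterexamples to Milnor's conjecture of Bru\`e, Naber and Semola \cite{BNS1,BNS2} in dimensions at least six, and of Wu and Yan \cite{WY} in dimensions four and five. Those manifolds are noncompact, and we do not use them. We do not determine the optimal rate in dimensions three and four.

The paper is organized as follows. Section~\ref{back} gives the background and defines the multiplicities. Section~\ref{sconv} proves the convergence theorem. Section~\ref{sric} proves (\ref{intro}), and Section~\ref{sex} constructs the manifolds which attain it. Section~\ref{ssec} treats sectional curvature. Section~\ref{sgap} derives explicit gaps.

\section{Background}\label{back}

Throughout, $X$ and $Y$ are compact length spaces and manifolds are connected.

\begin{defn}[\cite{SW1,SW2}]\label{cov}
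Let $\pi_1(X,\delta)$ be the normal subgroup of $\pi_1(X)$ generated by the loops which lie in open balls of radius $\delta$. The {\em $\delta$ cover} $\tilde X^\delta$ is the corresponding cover, with deck group $G(X,\delta)=\pi_1(X)/\pi_1(X,\delta)$. The {\em covering spectrum} $\CS(X)$ is the set of $\delta>0$ such that $\tilde X^\delta\ne\tilde X^{\delta'}$ for all $\delta'>\delta$.
\end{defn}

The spectrum lies in $(0,\diam X]$ and can accumulate only at $0$. The group $G(X,s)$ is constant for $s\in[a,b]$ if the spectrum misses $[a,b)$.

\begin{theo}[{\cite[Thm 8.4]{SW2}}]\label{SW}
Let $X_i\to Y$ in the Gromov-Hausdorff sense. Each element of $\CS(Y)$ is a limit of elements of $\CS(X_i)$, and each positive subsequential limit of such elements lies in $\CS(Y)$.
\end{theo}

A loop determines a conjugacy class in $G(X,a)$. For $g\in G(X,a)$ let $m(g)$ be the least length of a loop in the class of $g$. This is also the least displacement of $g$ on $\tilde X^a$. We use the following standard facts.

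\begin{lem}\label{basic}
(i) If $g\ne1$ then $m(g)\ge2a$.

(ii) For $\delta\ge a$, the kernel of $G(X,a)\to G(X,\delta)$ is generated by the elements with $m(g)<2\delta$.

(iii) For each $L$, only finitely many conjugacy classes have $m\le L$.
\end{lem}

\begin{proof}
A loop of length less than $2\delta$ lies in an open $\delta$ ball. This gives (i) and one inclusion in (ii). Conversely, a loop in an open $\delta$ ball has the same class in $G(X,a)$ as a fine inscribed geodesic polygon. Joining the vertices to the center divides it into triangles of perimeter less than $2\delta$ (cf.\ \cite[Lemma 5.8]{SW2}). Part (iii) holds because $G(X,a)$ acts properly and cocompactly on the proper space $\tilde X^a$.
\end{proof}

An {\em essential $\delta$-circle} is a loop of length $2\delta$ which is nontrivial in $G(X,\delta)$. By Lemma~\ref{basic} one exists iff $\delta\in\CS(X)$. For $\delta'$ slightly larger than $\delta$, these circles normally generate the kernel $K(X,\delta)$ of $G(X,\delta)\to G(X,\delta')$. They are the essential $\frac{2\delta}3$-circles of \cite{PW1,PW2}.

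\begin{defn}\label{mult}
A finite sequence in a group is {\em independent} if no term lies in the normal closure of the preceding terms. Define:
\begin{itemize}
\item $\mu(X,\delta)$, the least number of essential $\delta$-circles which normally generate $K(X,\delta)$;
\item $\nu(X,\delta)$, the greatest length of a sequence of essential $\delta$-circles which is independent in $G(X,\delta)$;
\item $e(X,\delta)$, the number of conjugacy classes of essential $\delta$-circles in $G(X,\delta)$, up to inversion.
\end{itemize}
For an interval $I$, we write $\mu(X,I)$, $\nu(X,I)$ and $e(X,I)$ for the sums over $\delta\in I$.
\end{defn}

Here $\mu$ is the basis multiplicity of \cite{SW2} with normal generation in place of generation, and $e$ is the multiplicity of \cite{PW1}. A maximal independent sequence normally generates $K(X,\delta)$, so $1\le\mu\le\nu\le e<\infty$ on the spectrum.

\begin{ex}
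The flat hexagonal torus has $\mu=\nu=2$ and $e=3$. Take a M\"obius band which is flat on a wide neighborhood of its core and then narrows until its boundary is as short as its core. It has $\mu=1$ and $\nu=2$, since the boundary and the core are independent in that order.
\end{ex}

\begin{lem}\label{concat}
If $a>0$ and $I\subset[a,\infty)$, there is a sequence of $\nu(X,I)$ essential circles, with half lengths in $I$, which is independent in $G(X,a)$.
\end{lem}

\begin{proof}
List maximal independent sequences for the elements $\delta\in I$ in increasing order of $\delta$. All shorter circles are trivial in the quotient $G(X,\delta)$, so no term lies in the normal closure of its predecessors.
\end{proof}

Independence is preserved when we pass to a subsequence or conjugate the terms.

\section{Convergence of the covering spectrum with multiplicity}\label{sconv}

\begin{theo}\label{conv}
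Let $0<a<\delta<b$ and suppose that $\CS(Y)\cap[a,b]=\{\delta\}$. If $X_i\to Y$ in the Gromov-Hausdorff sense, then for all large $i$
\[
\mu(Y,\delta)\le\mu(X_i,[a,b])\le\nu(X_i,[a,b])\le\nu(Y,\delta).
\]
Conversely, for each integer $q$ with $1\le q\le\nu(Y,\delta)$ there are compact length spaces $X_i\to Y$ such that $\CS(X_i)\cap[a,b]$ has exactly $q$ elements.
\end{theo}

We first compare the functions $m$ on nearby spaces. The homomorphisms in the next proof go back to \cite[Thm 3.4]{SW1}; see also \cite{PW2,Vi,MZ}.

\begin{lem}\label{marked}
Let $X_i\to Y$ and $a\notin\CS(Y)$. For large $i$ one can identify $G(X_i,a)$ with $G(Y,a)$ so that their length functions $m_i$ and $m$ satisfy, for every $L$,
\[
\sup\{|m_i(g)-m(g)|:\ \min(m_i(g),m(g))\le L\}\to0.
\]
\end{lem}

\begin{proof}
Let $X$ and $X'$ be at Hausdorff distance less than $\epsilon$ in a common metric space, with base points less than $\epsilon$ apart, and let $s>100\epsilon$. Cut a loop in $X$ into arcs of diameter less than $s/10$. Move each cut point into $X'$ by less than $\epsilon$, and join consecutive points by minimizing segments. Call the result a {\em shadow} of the loop.

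Changing the choices, refining the partition, or crossing a small square of a homotopy alters the shadow by triangles and quadrilaterals of perimeter less than $2s$. So shadows define a homomorphism $\pi_1(X)\to G(X',s)$. It is onto, because a polygon in $X'$ with sides shorter than $s/20$ is a shadow of its own shadow. A loop of length at most $L$ has a shadow which is longer by at most
\begin{equation}\label{shadow}
2\epsilon(10L/s+1).
\end{equation}
Loops of diameter less than $s/10$ have trivial shadows. So by (\ref{shadow}) and Lemma~\ref{basic}(ii) the homomorphism descends to $G(X,s-21\epsilon)$.

Choose $\eta\in(0,a)$ with $G(Y,a-\eta)=G(Y,a+\eta)$. For large $i$ we obtain surjections
\[
G(Y,a-\eta)\to G(X_i,a)\to G(Y,a+\eta)
\]
whose composition is the identity. They are therefore inverse isomorphisms, and (\ref{shadow}) gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
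Use Lemma~\ref{marked} to identify $G(X_i,a)$ with $G(Y,a)=G(Y,\delta)$, and let $S=\{g:m(g)=2\delta\}$. By Lemma~\ref{basic}(iii) choose $b'\in(\delta,b)$ so that $m$ takes no value in $(2\delta,2b']$. For large $i$, Lemma~\ref{marked} gives
\[
\{g\ne1:\ m_i(g)<2b'\}=S,
\]
and Theorem~\ref{SW} gives $\CS(X_i)\cap[b',b]=\emptyset$.

Hence the independent sequence given by Lemma~\ref{concat} for $X_i$ and $[a,b]$ lies in $S$. This proves the last inequality. Next choose $\mu(X_i,s)$ circles normally generating $K(X_i,s)$ for each $s\in[a,b]$. They lie in $S$, and together they normally generate the kernel of $G(X_i,a)\to G(X_i,b')$. By Lemma~\ref{basic}(ii) this kernel is $\langle S\rangle=K(Y,\delta)$. This proves the first inequality.

For the converse, let $\gamma_1,\dots,\gamma_q$ be independent essential $\delta$-circles in $Y$, parametrized by arclength. Choose small numbers $\epsilon_1>\dots>\epsilon_{q-1}>0$ and put $h=3b\epsilon_1$. For each $j<q$, attach to $Y$ along $\gamma_j$ the end $t=0$ of the annulus
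\[
[0,h]\times\R/2\delta\Z,\qquad\text{with length element }\ |dt|+(1-\epsilon_jt/h)|d\theta|.
\]
The resulting length space $X$ converges to $Y$ as $\epsilon_1\to0$. It deformation retracts to $Y$, and the retraction $r$ is $2$-Lipschitz. By Lemma~\ref{basic}(ii), for $s\ge a$ the group $G(X,s)$ is the quotient of $G(Y,a)$ by the images under $r$ of the loops shorter than $2s$. We may take these loops to be finite concatenations of paths in $Y$ and in the annuli.

Consider such a loop of length at most $3b$. An excursion from $Y$ into an annulus, of depth $t$ and total angle $\Theta\le6b$, has length at least $2t+(1-\epsilon_jt/h)\Theta\ge\Theta$. So $r$ does not lengthen a loop which meets $Y$. A loop which misses $Y$ lies in one annulus and represents a power of some $\gamma_j$. If that power is nonzero, the loop is at least as long as the free boundary circle, whose length is $2\delta(1-\epsilon_j)$.

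Therefore, for $a\le s\le3b/2$, the group $G(X,s)$ is the quotient of $G(Y,s)$ by those $\gamma_j$, $j<q$, with $\delta(1-\epsilon_j)<s$. By independence, the spectrum of $X$ in $[a,b]$ consists of the $q-1$ numbers $\delta(1-\epsilon_j)$ and $\delta$ itself.
\end{proof}

\section{The covering spectrum and Ricci curvature}\label{sric}

\begin{theo}\label{ric}
Given $n$ and $D$ there is a constant $C$ with the following property. Let $X$ be a closed $n$-manifold with $\Ric\ge-(n-1)$ and $\diam\le D$, or a Gromov-Hausdorff limit of such manifolds. Then
\[
\nu(X,[\delta,\infty))\le C\log(1/\delta)\qquad\text{for }0<\delta\le1/2.
\]
\end{theo}

The proof counts orbit points by volume, in the manner of Milnor and Anderson \cite{An1}.

\begin{proof}
Let $M$ be such a manifold, and let $v(r)$ be the volume of an $r$ ball in hyperbolic $n$-space. For $p\in\tilde M^a$ the balls $B(gp,a)$ are disjoint and isometric. So the Bishop-Gromov inequality gives
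\begin{equation}\label{BG}
\#\{g\in G(M,a):d(p,gp)\le R\}\le v(R+a)/v(a).
\end{equation}
Put $\epsilon=(\log2)/(8n)$. We make two claims.

{\em (1) If $k$ loops of length at most $3D$ are independent in $G(M,a')$, where $\epsilon/2\le a'\le\epsilon$, then $k\le C$.} Indeed, they are conjugate to distinct elements which move a fixed point by at most $5D$, and (\ref{BG}) applies.

{\em (2) If $k$ loops shorter than $2\epsilon$ are independent in $G(M,a)$, where $a\le1/2$, then $k\le C\log(1/a)$.} Cover $M$ by $Q\le C(n,D)$ balls of radius $\epsilon$. Some $l\ge k/Q$ of the loops meet the same ball. They give independent elements $g_1,\dots,g_l$, each moving a lift $p$ of its center by at most $4\epsilon$. The $2^l$ products $g_1^{s_1}\cdots g_l^{s_l}$ with $s_j\in\{0,1\}$ are distinct. For if two were equal, the last index $j$ at which they differ would give $g_j\in\langle g_1,\dots,g_{j-1}\rangle$. By (\ref{BG}),
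\[
2^l\le v(4\epsilon l+a)/v(a)\le C_n\,e^{4(n-1)\epsilon l}a^{-n}\le C_n\,2^{l/2}a^{-n}.
\]
This proves (2).

For $X=M$, apply Lemma~\ref{concat} with (1) to $[\epsilon,\infty)$, and with (2) to $[\delta,\epsilon)$. If $X$ is a limit of manifolds $M_i$, choose $a'\in(\epsilon/2,\epsilon)$ and $a\in(\delta/2,\delta)$ outside $\CS(X)$. Lemma~\ref{marked} carries the two independent sequences to $M_i$ with arbitrarily small changes of length, so (1) and (2) apply again.
\end{proof}

\section{Manifolds with many $\delta$ covers}\label{sex}

\begin{theo}\label{sharp}
For each of the following classes of closed $n$-manifolds there is a $c>0$ such that, for every small $\delta$, some $M$ in the class has
\[
\#\big(\CS(M)\cap[\delta,\infty)\big)\ge c\log(1/\delta).
\]

(a) $n\ge5$, $\Ric\ge(n-1)H$ and $\diam\le D$, for any given $H<0$ and $D>0$.

(b) $n\ge8$, $\Ric\ge0$ and $\diam\le1$.

(c) $n=10$ and $\Ric=6g$.
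\end{theo}

In this section $k\ge5$ is an integer, and $c$ and $C$ are positive constants independent of $k$. We put
\[
N=6^k,\qquad \zeta=e^{2\pi i/N},\qquad p_j=2^{k-j}3^j\quad(1\le j\le k).
\]
The $p_j$ divide $N$ and increase with $j$, while the power of $2$ dividing $p_j$ decreases. A positive quantity is {\em controlled} if it lies between $N^{-C}$ and $N^C$.

\begin{defn}
An isometry $\phi$ of a closed manifold $F$ is {\em admissible} if $\phi^N=\mathrm{id}$, each $\phi^{p_j}$ has a fixed point, and $\phi^p$ moves every point by at least $\eta=N^{-C}$ whenever no $p_j$ divides $p$.
\end{defn}

\begin{prop}\label{four}
There is a closed $4$-manifold with $\Ric\ge-C/N$ and $\diam\le C$ which has an admissible isometry.
\end{prop}

\begin{prop}\label{seven}
There is a closed $7$-manifold with $\Ric=6g$ which has an admissible isometry.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{sharp}]
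Let $\phi$ be an admissible isometry of $F$, and choose a controlled $\epsilon\le\eta/N$. Let $\Gamma=\Z$ act on $F\times\R$ by $\phi$ and translation by $\epsilon$, and let $M$ be the quotient. The element $p\in\Gamma$ has least displacement $(m_\phi(p)^2+\epsilon^2p^2)^{1/2}$, where $m_\phi(p)$ is the least displacement of $\phi^p$.

By Lemma~\ref{basic}(ii), for $2s\le\eta$ the image of $\pi_1(M,s)$ in $\Gamma$ is generated by those $p_j$ with $\epsilon p_j<2s$. No $p_j$ lies in the subgroup generated by its predecessors, as one sees from the powers of $2$. Thus the $k$ numbers $\epsilon p_j/2$ belong to $\CS(M)$, and they all exceed $N^{-C}=6^{-Ck}$.

Take $F$ from Proposition~\ref{four} or~\ref{seven}, multiplied by a fixed flat torus on which $\phi$ acts trivially. After rescaling by a constant, the choice $k=\lfloor c\log(1/\delta)\rfloor$ proves (a) and (b).

For (c), take $F$ from Proposition~\ref{seven} and replace $\R$ by the round $S^3$ with $\Ric=6g$. Replace the translation by a Hopf rotation of order $L$, where $L$ is a controlled multiple of $N$ so large that the rotation moves points by $\epsilon\le\eta/N$. The same argument applies with $\Gamma=\Z/L$.
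\end{proof}

The proof of Proposition~\ref{four} uses two Ricci flat models, the Riemannian Schwarzschild metric and the Gibbons-Hawking metrics \cite{GH}. Gluing constructions of this kind are due to Anderson \cite{An1,An2}; compare \cite{SY,BNS3}. The new point is that, along a very thin circle, we can twist the torus fibers at almost no cost in curvature. This lets $\phi$ act differently on each Gibbons-Hawking piece.

\begin{proof}[Proof of Proposition~\ref{four}]
Fix a smooth $\chi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,\frac12]$ and $0$ on $[\frac34,\infty)$.

\medskip\noindent{\em Step 1: a concave function on a polygon.}
Fix a smooth convex $\kappa_0:[0,\infty)\to[0,\infty)$ which vanishes exactly on $[0,\frac12]$ and has $\kappa_0(1)=1$. For positive $t_1,\dots,t_{2k}$ define $\Phi(t)$ by $\sum\kappa_0(\Phi/t_i)=1$. This is a smoothed minimum. It is smooth, nondecreasing, homogeneous of degree one, and at most $\min t_i$. It does not depend on entries larger than $2\Phi$. It is concave, because the set $\{\Phi\ge1\}=\{\sum\kappa_0(1/t_i)\le1\}$ is convex. Euler's identity gives $\sum\partial_i\Phi\le1$.

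Let $P$ be the regular $k$-gon inscribed in the unit circle. Let $d_j$ be the distance to the line containing its $j$th side, and let the $j$th vertex join sides $j$ and $j+1$. For a small $\alpha>0$, put
\[
f=\Phi\big(d_1,\dots,d_k,\ \alpha(d_1+d_2),\dots,\alpha(d_k+d_1)\big).
\]
Then $f$ is concave, $f\le4\alpha$, and $f=d_j$ near each interior point of side $j$.

Within distance $\rho=ck^{-2}$ of vertex $j$, only the entries $d_j$, $d_{j+1}$ and $\alpha(d_j+d_{j+1})$ matter. So in polar coordinates there, $f=R\,s(\psi)$ with $0\le\psi\le\pi-2\pi/k$. Concavity gives $s''+s\le0$. Within $\alpha/k$ of either endpoint, $s$ is the sine of the distance to that endpoint. Hence
\[
g_\Sigma=d\psi^2+s(\psi)^2d\omega^2,\qquad\omega\in\R/2\pi\Z,
\]
is a smooth metric on a $2$-sphere $\Sigma$. Its curvature satisfies $K\ge1$, with $K=1$ on polar caps of radius $\alpha/k$.

\medskip\noindent{\em Step 2: the twisted metric.}
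Put $x_j=N/p_j+1/N$. Using bump functions at the vertices, choose $x:P\to\R$ with $C^2$ norm at most $N^C$ and with two properties. It equals $x_j$ within $\rho$ of vertex $j$. Within $\rho/10$ of side $j$, it is constant in the direction normal to that side.

Set $m_0=\rho^3/N$ and $\ell=4m_0/N$. On $P\times(\R/2\pi\Z)^2$, with the $\theta_1$ circles over the sides collapsed, consider
\begin{equation}\label{twist}
g=g_P+f^2(d\theta_1-x\,d\theta_2)^2+\ell^2d\theta_2^2 .
\end{equation}
This is smooth except over the vertices. Let $\phi$ be the isometry $\theta_2\mapsto\theta_2+2\pi/N$.

The metric (\ref{twist}) is a circle bundle metric over the flat space $P\times S^1$, with curvature form $\Omega=-dx\wedge d\theta_2$. For a unit vertical vector $U$ and a unit horizontal vector $E$, the standard formulas give
\begin{gather*}
\Ric(U,U)\ge-\frac{\Delta f}f,\qquad
\Ric(E,E)\ge-\frac{\Hess f(E,E)}f-\frac{f^2|\nabla x|^2}{2\ell^2},\\
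|\Ric(U,E)|\le\frac{|f\Delta x+3\langle\nabla f,\nabla x\rangle|}{2\ell}.
\end{gather*}
Now $\nabla f$ is a combination, with nonnegative coefficients of sum at most one, of the gradients of the entries which are at most $8\alpha$. If $\alpha$ is much smaller than $\rho/k$, the entry $d_j$ is this small only where $\langle\nabla d_j,\nabla x\rangle=0$. The remaining entries have gradient at most $2\alpha$. Thus $|\langle\nabla f,\nabla x\rangle|\le2\alpha|\nabla x|$. Since $f$ is concave, we can fix a controlled $\alpha$ for which $\Ric\ge-1/N$.

\medskip\noindent{\em Step 3: Schwarzschild pieces.}
Within $\rho$ of vertex $j$, put $\omega=\theta_1-x_j\theta_2$, so that $g=dR^2+R^2g_\Sigma+\ell^2d\theta_2^2$. Replace this region by
\[
h^{-1}dR^2+R^2g_\Sigma+h\,\ell^2d\theta_2^2,\qquad 2m_0\le R\le\rho,
\]
where $h=1-2w/R$ and $w=m_0\chi(R/\rho)$. The Ricci eigenvalues are $w''/R$ and $(K-1+2w')/R^2$. They are at least $-Cm_0/\rho^3=-C/N$.

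Pass to the $N$-fold cover of this region on which $(\omega,\theta_2)\in\R/2\pi\Z\times\R/2\pi N\Z$. There $\ell\theta_2$ has period $8\pi m_0$. So the $\theta_2$ circles close smoothly along the sphere $R=2m_0$, which we call the bolt, and the cover is a disk times $\Sigma$. The deck group is generated by $(\omega,\theta_2)\mapsto(\omega-2\pi/N,\theta_2+2\pi)$. It acts freely except at the two poles of the bolt.

We have thus built a closed orbifold with $2k$ singular points. At either point over vertex $j$, take normal coordinates $(z_1,z_2)\in\C^2$ on the cover, with $\arg z_1=\omega$ and $\arg z_2=\theta_2/N$. The deck generator is $(z_1,z_2)\mapsto(\zeta^{-1}z_1,\zeta z_2)$, and $\phi$ acts by
\begin{equation}\label{weights}
z_1z_2\mapsto e^{-2\pi i/p_j}z_1z_2,\qquad z_1^N\mapsto\zeta^{-1}z_1^N,\qquad z_2^N\mapsto\zeta z_2^N .
\end{equation}

\medskip\noindent{\em Step 4: flattening the singular points.}
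Since $K=1$ on the polar caps, the ball of radius $r_1=cm_0\alpha/k$ about a singular point lifts to a ball in the Ricci flat Schwarzschild metric. Rescale it to the unit ball. If $g_0$ is the Euclidean metric in normal coordinates, then $|\partial^i(g-g_0)|\le C|z|^{2-i}$ for $i\le2$.

Put $\kappa=r_1^2/N$ and $\sigma=c\kappa$, and let $\hat g=g+\chi(|z|/2\sigma)(g_0-g)$. This metric is flat for $|z|\le\sigma$ and Ricci flat for $|z|\ge2\sigma$, and $|\Ric|\le C$ in between. By the Gauss lemma $|z|$ is still the distance to the origin. It is convex, with Laplacian at least $2/|z|$.

Choose $u=u(|z|)$ which is constant on $[0,\sigma/4]$, concave on $[0,\frac12]$, and has $u'=-\kappa$ on $[\sigma/2,\frac12]$. Let it vanish near $1$, with $C^2$ norm at most $C\kappa$ on $[\frac12,1]$. We use the formula
\[
\Ric(e^{2u}\hat g)=\Ric(\hat g)-2\Hess u+2\,du^2-(\Delta u+2|du|^2)\hat g .
\]
For $|z|\le\frac12$ we have $\Hess u\le0$. For $\sigma\le|z|\le2\sigma$ we have $-\Delta u\ge\kappa/\sigma$, which dominates $\Ric(\hat g)$ if $c$ is small. So $e^{2u}\hat g$ has $\Ric\ge-C\kappa$ everywhere. In the original scale this is $\Ric\ge-C/N$. The new metric is torus invariant and uniformly equivalent to the old one. It is flat on a ball of controlled radius $r_0$ about each singular point.

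\medskip\noindent{\em Step 5: Gibbons-Hawking pieces.}
Write the flat cone $\C^2/\Z_N$ as
\[
V_0|dy|^2+V_0^{-1}\vartheta_0^2,\qquad V_0=\frac N{2|y|},\qquad d\vartheta_0=*dV_0 .
\]
Here $y=(\xi,y_3)\in\C\times\R$, with $\xi$ proportional to $z_1z_2$ and $y_3$ proportional to $|z_1|^2-|z_2|^2$. The circle acts by $(e^{-it/N}z_1,e^{it/N}z_2)$. By (\ref{weights}), $\phi$ covers a rotation of order $p_j$ about the $y_3$ axis, and it acts as $t=2\pi/N$ on the fibers over both halves of this axis.

Now let
\[
V=\sum_{l=1}^N\frac1{2|y-(\zeta^l,0)|},\qquad d\vartheta=*dV.
\]
The Gibbons-Hawking metric $V|dy|^2+V^{-1}\vartheta^2$ is smooth, complete and Ricci flat once a point is added over each of the $N$ centers \cite{GH}. On $|y|\ge2$, radial integration from infinity gives a $1$-form $\beta$ with $d\beta=*d(V-V_0)$. It is invariant under rotation by $2\pi/N$, and
\[
|\partial^i\beta|+|\partial^i(V-V_0)|\le C_iN|y|^{-2-i}.
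\]
This region is simply connected, so we may identify $\vartheta$ with $\vartheta_0+\beta$ over it.

Put $L=N/r_0^2$. On $|y|\ge2$, multiply both $V-V_0$ and $\beta$ by $\chi(|y|/2L)$. On $L\le|y|\le2L$ the resulting metric differs from the flat cone by $O(1/L)$ in the scale invariant $C^2$ norm on the local cover. Scale so that $|y|=4L$ has cone radius $r_0$, and glue the result in place of the flat ball. Then $\Ric\ge-C/(Lr_0^2)=-C/N$.

Doing this at each singular point gives a smooth closed manifold $F$. Its diameter is at most $C$. Indeed, the polygon and the torus fibers are bounded, the Schwarzschild pieces have size $O(\rho)$, and the last pieces have size $O(r_0)$ because $V\le N/(2|y_3|)$.

The rotation of order $p_j$ preserves $V$. So it lifts to a connection preserving isometry of the Gibbons-Hawking space, uniquely up to the circle action. Choose the lift which agrees with $\phi$ on $|y|\ge2$. This extends $\phi$ to $F$, with $\phi^N=\mathrm{id}$. Parallel transport shows that $\phi$ acts as $t=2\pi/N$ over the whole $y_3$ axis. In the pieces over vertex $j$, the map $\phi^{p_j}$ covers the identity, so it fixes the points over the centers.

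\medskip\noindent{\em Step 6: displacement.}
Suppose that no $p_j$ divides $p$, so that $\zeta^p\ne1$. For each point $o\in F$ we find a complex function $\Psi$ with the following properties. It is defined on a $\phi$-invariant set containing a ball of controlled radius about $o$, and $|d\Psi|\le N^C$ there. Also $|\Psi(o)|\ge1/4$, and $\phi^p$ multiplies $\Psi$ by a nontrivial $N$th root of unity. These properties give $d(o,\phi^po)\ge N^{-C}$.

Suppose first that $o$ is outside the regions $|y|\le3L$. A bolt meets the axes $\{s(\psi)=0\}$ orthogonally, and only at the singular points. So either $o$ is at controlled distance from the bolts, or it lies near a bolt and at controlled distance from the axes. In the first case take $\Psi=e^{i\theta_2}$, and in the second take $\Psi=e^{iN\omega}$. Before Step 4 their gradients have norms $1/(\ell\sqrt h)$ and $N/(Rs)$, and Step 4 changes these by a bounded factor. The map $\phi$ multiplies them by $\zeta$ and $\zeta^{-1}$.

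Now let $o$ lie in a region $|y|\le3L$ over vertex $j$. On $|y|\le4L$ the potential is at least $cN/L$, so $y$ has controlled Lipschitz constant. If $|\xi(o)|\ge1/4$, take $\Psi=\xi$, which $\phi$ multiplies by a root of unity of order $p_j$.

Otherwise work over the convex set $\{|\xi|\le\frac12,\ |y|\le4L\}$, where the potential and the curvature of the connection are at most $CN$. Trivialize the bundle by parallel transport along rays from the origin. The connection becomes $d\tau+A$ with $|A|\le CNL$, and $\phi$ adds $2\pi/N$ to $\tau$. Take $\Psi=e^{i\tau}$. Thus $\phi$ is admissible.
\end{proof}

For Proposition~\ref{seven} we use the toric $3$-Sasakian manifolds of Boyer, Galicki, Mann and Rees \cite{BGMR}. Let $T^{k+1}$ act on $S^{4k+3}\subset\mathbb H^{k+1}$ by left multiplication in each coordinate. For a subtorus $T'$ put
\[
Z=\Big\{q\in S^{4k+3}:\ \sum_jw_j\,\bar q_jiq_j=0\ \text{ for all }w\in\operatorname{Lie}T'\Big\}.
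\]
The reduction theorem of \cite{BGM} says that if $T'$ acts freely on $Z$, then $Z/T'$ with the quotient metric is a $3$-Sasakian manifold of dimension $4(k-\dim T')+3$. In dimension $7$ such a manifold has $\Ric=6g$.

\begin{proof}[Proof of Proposition~\ref{seven}]
Put $u_0=(1,0)$ and $u_j=(N/p_j,1)$ for $1\le j\le k$. These vectors are primitive and pairwise linearly independent, and they generate $\Z^2$. Let $T'$ be the kernel of the map $T^{k+1}\to T^2$ which sends the $j$th circle to the circle $C_j$ of direction $u_j$.

A point $q$ of the sphere lies in $Z$ iff there is $\mathbf x\in\R^2\otimes\operatorname{Im}\mathbb H$ with $\bar q_jiq_j=\langle u_j,\mathbf x\rangle$ for all $j$. The map $q\mapsto\mathbf x$ has connected fibers and its image is a $5$-sphere, so $Z$ is connected. Since $|q_j|^2=|\langle u_j,\mathbf x\rangle|$ and $|\det(u_j,u_l)|\ge1$ for $j\ne l$, we have
\[
1=\sum_j|q_j|^2\le CkN|\mathbf x|\le CkN^2\max(|q_j|^2,|q_l|^2)\qquad(j\ne l).
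\]
So for each $q\in Z$ there is an index $j$ with $|q_l|\ge N^{-C}$ for all $l\ne j$. In particular at most one coordinate vanishes. As the $u_j$ are primitive, $T'$ acts freely, and $F=Z/T'$ is a $7$-manifold with $\Ric=6g$ on which $T^2$ acts.

Let $\phi=(1,\zeta)\in T^2$, and let $\lambda_j$ be the character $\det(u_j,\cdot)$ of $T^2$, whose kernel is $C_j$. Then $\lambda_j(\phi)$ has order $p_j$ for $j\ge1$ and order $N$ for $j=0$. Thus $\phi^{p_j}\in C_j$ fixes the points with $q_j=0$, and such points exist.

Suppose that $\phi^p$ moves the class of $q$ by $d$. Some lift $t\in T^{k+1}$ of $\phi^p$ has $|tq-q|\le d$. With $j$ as above, $|t_l-1|\le N^Cd$ for $l\ne j$. Hence
\[
|\lambda_j(\phi^p)-1|=\Big|\prod_{l\ne j}t_l^{\det(u_j,u_l)}-1\Big|\le N^{C}d .
\]
If none of $p_1,\dots,p_k$ divides $p$, the left side is at least $1/N$. So $\phi$ is admissible.
\end{proof}

\section{The covering spectrum and sectional curvature}\label{ssec}

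\begin{theo}\label{sec}
If $M$ is a closed $n$-manifold with $\sec\ge-1$ and $\diam M\le D$, then $e(M,(0,\infty))\le C(n,D)$. In particular, if $\sec\ge0$ then $\CS(M)$ has at most $C(n)$ elements, counted with any of the three multiplicities.
\end{theo}

Gromov's short basis argument bounds the number of scales seen from one base point. Essential circles may lie anywhere, so we first move them to a bounded number of base points.

\begin{prop}\label{points}
There is a constant $C_0=C_0(n,D)$ such that every such $M$ contains a set $\mathcal P$ of at most $C_0$ points with the following property. Each loop of length $L>0$ is freely homotopic to a loop through a point of $\mathcal P$ of length at most $C_0L$.
\end{prop}

We adapt the compression of balls in Gromov's Betti number theorem \cite{Gr2}. To control lengths, we replace his isotopies by the gradient flows of Sharafutdinov, Perelman and Petrunin. We use two facts from \cite[\S\S1--2]{Pe}. When $\sec\ge-1$, the distance to a closed set is $(\coth r)$-concave where it exceeds $r$. Along the gradient flow of a $\lambda$-concave function $f$, the function increases at the rate $|\nabla f|^2$, and lengths grow by a factor of at most $e^{\lambda t}$ in time $t$.

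\begin{proof}
Put $R_0=\min(1,\frac12\diam M)$. For $R\le R_0$ let $f_{p,R}$ be the distance to the nonempty set $M\setminus B(p,R)$. Then $f_{p,R}(p)=R$ and $f_{p,R}\ge R-d(p,\cdot)$. This function is $(3/R)$-concave where it exceeds $R/2$.

We consider closed balls $\bar B(o,r)$ carrying a {\em label} $R$ with $100r\le R\le R_0$. Call such a ball {\em compressible} if some $p\in\bar B(o,2r)$ satisfies
\begin{equation}\label{cone}
f_{p,R}(y)\le R-\tfrac12d(p,y)\qquad\text{whenever }r/10\le d(p,y)\le7r .
\end{equation}

\medskip\noindent{\em Step 1: compressing a ball.}
Suppose that (\ref{cone}) holds, and write $f=f_{p,R}$. Concavity along a segment from $y$ to $p$ gives
\[
|\nabla f|(y)\ge\frac12-\frac3R\cdot\frac{7r}2\ge\frac13
\]
on the annulus in (\ref{cone}). A trajectory which starts in $\bar B(o,r)$ has $f\ge R-3r$, so it never reaches distance $7r$ from $p$. It enters $\bar B(p,r/10)$ by time $27r$. From then on $f\ge R-r/10$, and (\ref{cone}) keeps it in $\bar B(p,r/5)$.

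A loop of length at most $r$ which meets $\bar B(o,r)$ lies in $\{f>R/2\}$, and stays there under the flow. So the flow for time $30r$ takes it to a loop which meets $\bar B(p,r/5)$, and multiplies its length by at most $e^{90r/R}$.

\medskip\noindent{\em Step 2: a tree of balls.}
Cover $M$ by at most $C(n,D)$ balls of radius $R_0/100$, labelled $R_0$. A compressible ball has one successor, the ball $\bar B(p,r/5)$ with the same label. The successors of an incompressible ball are at most $C(n)$ balls of radius $r/2000$, centered in it and covering it, labelled $r/20$.

The centers of all descendants of $\bar B(o,r)$ lie within $5r/2$ of $o$. If the ball is incompressible, they lie within $2r$ of $o$.

We claim that a branch contains at most $q(n)$ incompressible balls. Let $\bar B(o_i,r_i)$, with labels $R_i$, be the first $q$ of them, and put $p=o_q$. Then (\ref{cone}) fails at $p$ for each $i$. So there are points $y_i$, at distances $s_i\in[r_i/10,7r_i]$ from $p$, with $f_{p,R_i}(y_i)>R_i-s_i/2$.

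For $j<i$ we have $s_j\ge2R_i$ and $s_i\le s_j/25$. A segment from $y_i$ to $y_j$ leaves $B(p,R_i)$, so
\[
d(y_i,y_j)\ge f_{p,R_i}(y_i)+s_j-R_i>s_j-s_i/2 .
\]
By the hyperbolic law of cosines, the comparison angle at $p$ has cosine at most $\frac12+\coth s_j\tanh(s_i/2)<0.6$. By Toponogov's theorem, segments from $p$ to the $y_i$ make pairwise angles greater than $\pi/4$. This proves the claim.

Call a maximal string of consecutive balls with the same label a {\em run}. By the claim, the tree has at most $C(n,D)$ runs. Let $\mathcal P$ contain the last center of each finite run and the limit of the centers of each infinite run. The center of any ball of radius $r$ in the tree is within $5r/2$ of $\mathcal P$.

\medskip\noindent{\em Step 3: moving a loop.}
Put $\Lambda=e^{2(q(n)+1)}$. Start with an initial ball which meets the given loop, and continue as long as the current radius is at least $\Lambda L$. At a compressible ball, apply Step 1. At an incompressible ball, pass to a successor which meets the loop.

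In one run the length is multiplied by at most $\exp(0.9\sum_{i\ge0}5^{-i})<e^2$. So it never exceeds $\Lambda L$, and Step 1 always applies. When we stop, the radius is less than $\Lambda L$, so the loop passes within $\frac72\Lambda L$ of $\mathcal P$. Joining it to $\mathcal P$ gives a loop of length at most $8\Lambda L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sec}]
Choose one essential circle from each class counted by $e(M,(0,\infty))$, and move it to $\mathcal P$ by Proposition~\ref{points}. It suffices to bound the number moved to a single point $p$. For $g\in\pi_1(M,p)$ let $|g|$ be the least length of a representative based at $p$. We may assume $C_0\ge2$.

First consider the circles with half length in $[a,C_0a]$, where $a\le D$. They give distinct elements of $G(M,a)$, each moving a lift of $p$ by at most $2C_0^2a$. By (\ref{BG}) there are at most $C(n,D)$ of them.

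It remains to bound the length of a sequence of half lengths $\delta_1,\delta_2,\dots$ of our circles with $\delta_{j+1}>C_0\delta_j$. Let $h_j$ minimize $|h_j|$ among the elements outside $\pi_1(M,\delta_j)$. Then $2\delta_j\le|h_j|\le2C_0\delta_j$. For $i<j$ we get $|h_i|<2\delta_j$, so $h_i\in\pi_1(M,\delta_j)$. Therefore $h_i^{-1}h_j\notin\pi_1(M,\delta_j)$, and
\[
|h_i^{-1}h_j|\ge|h_j|>|h_i| .
\]
All the $|h_j|$ are at most $2C_0D$. By Toponogov's theorem in the universal cover, the shortest loops representing the $h_j$ leave $p$ at pairwise angles at least $\theta(n,D)>0$. So their number is bounded. When $\sec\ge0$, rescale to diameter one.
\end{proof}

\section{Gaps in the covering spectrum}\label{sgap}

The gaps in \cite[\S9]{SW2} were obtained by compactness. Our bounds give their dependence on the scale.

\begin{coro}
Let $X$ be as in Theorem~\ref{ric} and let $0<L\le1/2$. There is a $c=c(n,D)>0$ such that $\CS(X)$ misses both
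\begin{itemize}
\item an open interval in $[L/2,L]$ of length $cL/\log(1/L)$, and
\item an interval $(\lambda,(1+c)\lambda)$ contained in $[L^2,L]$.
\end{itemize}
If $X$ is a manifold with $\sec\ge-1$, the first interval can be taken of length $cL$.
\end{coro}

\begin{proof}
By Theorem~\ref{ric}, the spectrum cuts $[L^2,L]$ into at most $C\log(1/L)$ intervals. Apply the pigeonhole principle to their lengths in $[L/2,L]$, and to the logarithms of the ratios of their endpoints in $[L^2,L]$. For the last statement use Theorem~\ref{sec}.
\end{proof}

Under a lower Ricci curvature bound, Theorem~\ref{sec} covers surfaces and Theorem~\ref{sharp} covers all dimensions $n\ge5$. The examples of \cite{WY} suggest that the size of the spectrum is also unbounded in dimension four, but we have not proved this.

\end{document}
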